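\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{{\rm PG}}
\def\PSL{{\rm PSL}}
\def\SL{{\rm SL}}
\def\St{{\rm St}}
\def\tr{{\rm tr}}
\def\supp{{\rm supp}\,}
\def\Fq{\mathbb F_{q}}
\def\<{\langle}
\def\>{\rangle}

\title{On the synchronization of certain primitive\\ groups of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2022, Bamberg, Giudici, Lansdown and Royle found the first synchronizing permutation groups of diagonal type, by proving that $\PSL(2,q)\times\PSL(2,q)$, acting on $\PSL(2,q)$, is separating for $q=13$ and $q=17$. Their work leaves open whether there are infinitely many synchronizing groups of this type.

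We show that there are: the above action is separating, and hence synchronizing, for every $q=9^n$ with $n\ge2$. The proof needs no computer. We also show that, for non-square $q\equiv1\pmod 4$, the action fails to be separating precisely when a certain kind of spread of $\PG(3,q)$ exists.
\end{abstract}

{\it Keywords: Synchronizing group, Association scheme, Finite geometry}

{\it Math. Subj. Class.: 20B15, 05E30, 51E20}

\section{Introduction}

Let $\mathcal G$ be a transitive permutation group on a finite set $\Omega$. It is {\em synchronizing} if there is no non-trivial partition of $\Omega$ with a transversal all of whose images under $\mathcal G$ are again transversals. It is {\em separating} if there are no subsets $A,B$ of $\Omega$ such that
\[
|A|,|B|>1,\qquad |A||B|=|\Omega|,\qquad |A\cap B^g|=1\ \mbox{ for all } g\in\mathcal G.
\]
Separating groups are synchronizing, synchronizing groups are primitive, and both properties pass to overgroups. These notions originate in the theory of finite automata; surveys can be found in \cite{acs,cam}.

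By the O'Nan--Scott Theorem, a synchronizing group is affine, almost simple or of diagonal type \cite{acs}. Infinite families of the first two types are well known. For the third type, Bray, Cai, Cameron, Spiga and Zhang \cite{bccsz} proved that the socle of a synchronizing group has only two simple factors, and that for two factors synchronization is equivalent to separation. The socle is then $G\times G$, acting on a non-abelian simple group $G$ by left and right multiplication. We call this the {\em diagonal action}. Its orbitals are the relations of the conjugacy class association scheme of $G$.

If $G$ has an exact factorization into two proper subgroups, the diagonal action is not separating. For $G=\PSL(2,q)$ this happens when $q$ is even, when $q\equiv3\pmod 4$, and when $q\in\{5,29\}$. In 2022, Bamberg, Giudici, Lansdown and Royle \cite{bglr} combined Delsarte theory with computer calculations to prove that the action is separating for $q=13$ and $q=17$. These were the first synchronizing groups of diagonal type. Later, Bamberg, Freedman and Giudici \cite{bfg} showed that no group of diagonal type has the stronger property of being spreading.

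It is natural to ask whether infinitely many synchronizing groups of diagonal type exist. We know of no infinite family in the literature, and the purpose of this paper is to give one.

\begin{maintheorem*}
Let $q=9^n$ with $n\ge2$. Then the diagonal action of $\PSL(2,q)\times\PSL(2,q)$ is separating. Hence every primitive group of diagonal type with this socle is synchronizing.
\end{maintheorem*}

The hypothesis $n\ge2$ cannot be dropped; see Remark \ref{rem_9}. In terms of graphs, the theorem says that every Cayley graph on $\PSL(2,9^n)$, $n\ge2$, which is invariant under conjugation and neither complete nor edgeless, has clique number times coclique number less than its order. So its chromatic number exceeds its clique number.

Our approach has a point of contact with the work of Monzillo and Siciliano \cite{ms}. To identify the Hollmann-Xiang schemes with the Penttila-Williford schemes, they describe the relations by cross-ratios on a projective line, and then carry the problem into the twisted tensor product $g\otimes g^q$ which realizes $\PSL(2,q^2)$ as an orthogonal group. Our argument for the conjugacy class scheme runs as follows. On the projective line, a pair $(A,B)$ violating separation gives a system of tilings of a cyclic group. A congruence modulo 8 then forces $A$ to be annihilated by a certain representation of degree $q+1$. In characteristic 3, the twisted tensor product $g\otimes g^3$ is a hyperplane in the space of binary quartic forms. This hyperplane forces 3 to divide $|A|$, which the tilings do not allow.

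Some of the tools are borrowed. Lemma \ref{lem_del} is Delsarte's orthogonality for cliques and cocliques \cite{del}, which is also the starting point of \cite{bglr}. Lemma \ref{lem_tile} uses the familiar count of cyclotomic factors of a tile; see \cite{cm}. Divisibility arguments against sharply transitive sets were developed by M\"uller and Nagy \cite{mn}. For such sets in $\SL(2,q)$, an obstruction in the defining characteristic was found by De Beule and G\'acs \cite{dg}.

We do not settle the other values $q\equiv1\pmod4$. For those which are not squares, Corollary \ref{cor_spread} reduces the problem to a question on spreads of $\PG(3,q)$.

Section 2 collects the facts we need on the diagonal action and on the representations of $\PSL(2,q)$. The two congruences are derived in Section 3, and the Main Theorem is proved in Section 4.

\section{Preliminaries}\label{sec_2}

All representations are complex and unitary. For a representation $\rho$ of a finite group $G$ and a subset $X$ of $G$, we put $\rho(X)=\sum_{g\in X}\rho(g)$. The {\em differences} of $X$ are the elements $g^{-1}h$ with $g,h\in X$ and $g\ne h$.

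\subsection{The diagonal action}

A {\em witness} in $G$ is a pair $(A,B)$ of subsets of $G$ such that $|A|,|B|>1$, $|A||B|=|G|$ and $|A\cap\gamma B\delta|=1$ for all $\gamma,\delta\in G$. This notion is symmetric in $A$ and $B$, and the diagonal action is separating if and only if there is no witness.

\begin{lemma}\label{lem_del}
Let $(A,B)$ be a witness in $G$.
\begin{itemize}
\item[\rm(i)] No difference of $A$ is conjugate in $G$ to a difference of $B$.
\item[\rm(ii)] If $\rho$ is a non-trivial irreducible representation of $G$, then $\rho(A)=0$ or $\rho(B)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $g^{-1}g'=\delta^{-1}h^{-1}h'\delta$ with $g,g'\in A$ and $h,h'\in B$, then $g$ and $g'$ both lie in $\gamma B\delta$, where $\gamma=g\delta^{-1}h^{-1}$. So $g=g'$, and (i) follows.

For fixed $\delta$, each $\gamma\in G$ is uniquely of the form $g\delta^{-1}h^{-1}$ with $g\in A$ and $h\in B$. Thus $\rho(A)\rho(\delta^{-1})\rho(B)^*=\rho(G)=0$. The matrices $\rho(\delta^{-1})$ span the full matrix algebra, and this gives (ii).
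\end{proof}

\subsection{The representations of $\PSL(2,q)$}

From now on $q\equiv1\pmod4$ and $G=\PSL(2,q)$. A non-identity element of $G$ is {\em split}, {\em unipotent} or {\em non-split} according as it fixes 2, 1 or 0 points of $\PG(1,q)$. The group $T=\Fq^*/\{\pm1\}$ is cyclic of even order $(q-1)/2$. Since $-1$ is a square, the quadratic character $\chi$ of $\Fq$ may be regarded as a character of $T$, with kernel $T^2$.

For each $x\in\PG(1,q)$ fix a vector $e_x$ spanning $x$. For $g\in G$, with preimage $\tilde g$ in $\SL(2,q)$, define $\mu(g,x)\in T$ by
\[
\tilde g\,e_x=\pm\mu(g,x)\,e_{gx}.
\]
Suppose that $g\neq1$ fixes $x$, and let $t=\mu(g,x)$. If $t=1$, then $g$ is unipotent. Otherwise $g$ is split and is conjugate in $G$ to ${\rm diag}(t,t^{-1})$. In that case $t^{\pm2}$ is the cross-ratio of the two fixed points of $g$ with $z$ and $gz$, for any other point $z$.

For a character $\psi$ of $T$, let $M_\psi(g)$ be the monomial matrix of order $q+1$ with entry $\psi(\mu(g,x))$ in position $(gx,x)$, for each $x$. Then $M_\psi$ is a representation of $G$. We write $M$ for $M_\chi$. The following facts can be read from the character table of $G$; see \cite[Section 5.2]{fh}.

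\begin{theorem}\label{th_char}
The representation $M_\psi$ is irreducible when $\psi\ne1,\chi$. The permutation representation $M_1$ is the sum of the trivial representation and the Steinberg representation $\St$. The representation $M$ is the sum of two irreducible representations $\omega_+,\omega_-$ of degree $(q+1)/2$. On non-split elements, the characters of the $M_\psi$ and of $\omega_\pm$ vanish.

All the other irreducible representations, called cuspidal, have degree $q-1$. Their characters vanish on split elements and have absolute value at most $2$ on non-split elements.
\end{theorem}

Let $C$ be the Paley matrix, with entries $C_{xy}=\chi(\det(e_x,e_y))$. It is symmetric, it has 0 on the diagonal and $\pm1$ elsewhere, and $C^2=qI$. As $\tilde g$ preserves determinants, $C$ commutes with every $M(g)$. Hence its eigenspaces, for the eigenvalues $\pm\sqrt q$, afford $\omega_\pm$.

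There are two classes of unipotent elements, and the element conjugate to $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ lies in one or the other according to the value of $\chi(c)$. For such an element $g$ put $\varepsilon(g)=\chi(c)$, and put $\varepsilon(g)=0$ if $g$ is not unipotent. For real matrices we write $\<P,Q\>=\tr(P^{\top}Q)$.

\begin{lemma}\label{lem_trace}
For $X\subseteq G$ and $g\in G$ we have $\<M(g),CM(X)\>=q\sum_{h\in X}\varepsilon(g^{-1}h)$.
\end{lemma}
\begin{proof}
It suffices to prove that $\tr(CM(g))=q\varepsilon(g)$. This trace is the sum of the values $\chi(\det(e_x,\tilde ge_x))$ over $x\in\PG(1,q)$. The binary quadratic form $\det(v,\tilde gv)$ is zero if $g=1$, and is non-degenerate if $g$ is split or non-split. In these cases the sum is 0. If $g$ is unipotent, the form is $\pm c$ times the square of a linear form, and the sum is $q\chi(c)$.
\end{proof}

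\subsection{Profiles}

For $X\subseteq G$ and $x,y\in\PG(1,q)$, define a function $X_{yx}$ on $T$ by
\[
X_{yx}(t)=|\{g\in X:\ gx=y,\ \mu(g,x)=t\}|.
\]
The non-zero functions $X_{yx}$ are the {\em profiles} of $X$. For a function $f$ on $T$ put $|f|=\sum_tf(t)$ and $\psi(f)=\sum_tf(t)\psi(t)$. The $(y,x)$-entry of $M_\psi(X)$ is then $\psi(X_{yx})$.

For $g\in X$, let $u(g)$, $s(g)$ and $\nu(g)$ be the numbers of $h\in X$ for which $g^{-1}h$ is unipotent, split and non-split, respectively. Write $f_x=X_{gx,x}$ and $t_x=\mu(g,x)$. If $hx=gx$, then $\mu(g^{-1}h,x)=\mu(h,x)/t_x$. Counting fixed points gives
\begin{equation}\label{eq_us}
u(g)=\sum_x\big(f_x(t_x)-1\big),\qquad 2s(g)=\sum_x\big(|f_x|-f_x(t_x)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq_inner}
\<M(g),M(X)\>=\sum_x\chi(t_x)\chi(f_x).
\end{equation}

\section{The twisted tensor product and two congruences}\label{sec_3}

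Let $q$ be a power of 9, and let $\SL(2,q)$ act by substitution on the binary quartic forms in $U,V$ over $\Fq$. The products $\ell_1\ell_2^3$, with $\ell_1,\ell_2$ linear, span the hyperplane
\[
\Gamma=\<U^4,\ UV^3,\ U^3V,\ V^4\>.
\]
Therefore $\Gamma$ is invariant, and the action on it is the twisted tensor product $g\otimes g^3$. For $q=9$ this is the model of $\PSL(2,9)\cong{\rm P}\Omega^-(4,3)$ used in \cite{ms}: evaluating the above basis at $(1,t)$ gives the curve $(1,t^3,t,t^4)$. As $\SL(2,q)$ is perfect, it acts trivially on the quotient by $\Gamma$. In other words, {\em the coefficient of $U^2V^2$ is an invariant of a binary quartic form}.

\begin{proposition}\label{prop_3}
Let $q=9^n$ and $X\subseteq G$. If $M(X)=0$, then $3$ divides $|X|$.
\end{proposition}
\begin{proof}
Put $m=(q-1)/2$, so that $m$ is even and $\chi(c)=c^m$ in $\Fq$. If $\varphi$ is a binary form of degree $m$ over $\Fq$, then $\varphi\circ\tilde g$ depends only on $g$. For every $x\in\PG(1,q)$,
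\[
\sum_{g\in X}\varphi(\tilde ge_x)=\sum_y\chi(X_{yx})\varphi(e_y)=0.
\]
A form of degree $m$ with $q+1$ projective zeros is zero, so $\sum_{g\in X}\varphi\circ\tilde g=0$.

Now take $\varphi=(UV)^{m/2}$. Since $m/2=2(1+9+\cdots+9^{n-1})$, we have
\[
\varphi\circ\tilde g=\prod_{i=0}^{n-1}F^{9^i},\qquad\mbox{where}\quad F=(U^2V^2)\circ\tilde g=\sum_{j=0}^4F_jU^jV^{4-j}.
\]
By the invariance noted above, $F_2=1$. The only solution of $\sum_ij_i9^i=m/2$ with $0\le j_i\le4$ is $j_0=\cdots=j_{n-1}=2$. Hence the coefficient of $(UV)^{m/2}$ in $\varphi\circ\tilde g$ is $\prod_iF_2^{9^i}=1$. Summing over $X$ gives $|X|=0$ in $\Fq$.
\end{proof}

The second congruence holds for all $q\equiv1\pmod4$.

\begin{proposition}\label{prop_8}
If $H$ is a matrix with odd integer entries which commutes with $C$, then $\<H,CH\>\equiv4\pmod8$.
\end{proposition}
\begin{proof}
Write $H=I+C+2K$, where $K$ is an integer matrix commuting with $C$. Then
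\[
\<H,CH\>=2q(q+1)+4\<K,C+qI\>+4\<K,CK\>.
\]
The first term is congruent to 4 modulo 8, so it remains to show that the two inner products on the right are even.

We have $\<K,CK\>=\sum_{x,y}C_{xy}(KK^\top)_{xy}$. This is even, because both matrices are symmetric and $C$ has zero diagonal.

Let $J$ be the all-one matrix. From $C\equiv J+I\pmod2$ we get $JK\equiv KJ\pmod 2$, so all the row sums of $K$ have the same parity. The number of rows is even, and hence so is the sum of the entries of $K$. As all the entries of $C+qI$ are odd, $\<K,C+qI\>$ is even.
\end{proof}

To apply this we need a fact on tilings. Two subsets $S_1,S_2$ {\em tile} $T$ if every element of $T$ is uniquely a product $t_1t_2$ with $t_i\in S_i$.

\begin{lemma}\label{lem_tile}
Suppose that $S_1,S_2$ tile $T$ and $\chi(S_2)=0$. Then $\chi(S_1)$ is a non-zero integer with the same $2$-adic valuation as $|S_1|$.
\end{lemma}
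\begin{proof}
Let $\tau$ generate $T$, and let $2^d$ be the largest power of 2 dividing $|T|$. Let $P_i(z)$ be the sum of the $z^j$ with $0\le j<|T|$ and $\tau^j\in S_i$. For $1\le j\le d$, the cyclotomic polynomial $\Phi_{2^j}$ divides $P_1P_2$.

Let $D$ be the set of $j\in\{2,\ldots,d\}$ for which $\Phi_{2^j}$ divides $P_1$, and write $P_1=R\prod_{j\in D}\Phi_{2^j}$ with $R\in\mathbb Z[z]$. The other $d-|D|$ polynomials $\Phi_{2^j}$, among them $\Phi_2$, divide $P_2$. So $2^{d-|D|}$ divides $P_2(1)$. Since $P_1(1)P_2(1)=|T|$, the integer $R(1)$ is odd, and hence so is $R(-1)$. Finally $\Phi_{2^j}(\pm1)=2$ for $j\ge2$, which gives $|S_1|=2^{|D|}R(1)$ and $\chi(S_1)=2^{|D|}R(-1)$.
\end{proof}

\section{The proof of the Main Theorem}\label{sec_4}

Let $(A,B)$ be a witness in $G$. By Lemma \ref{lem_del}(ii) we may assume that $\St(A)=0$. Then all the entries of $M_1(A)$ are equal to a positive integer $\lambda$. Thus $|A_{yx}|=\lambda$ for all $x,y$, and
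\begin{equation}\label{eq_size}
|A|=\lambda(q+1),\qquad |B|=\frac{q(q-1)}{2\lambda}.
\end{equation}

\begin{lemma}\label{lem_conv}
Let $a$ be a profile of $A$ and $b$ a profile of $B$. Each $t\in T$ has at most one expression $t=t_1t_2$ with $t_1\in\supp a$ and $t_2\in\supp b$. Furthermore, the convolution of $a$ and $b$ on $T$ is
\begin{equation}\label{eq_conv}
(a*b)(t)=\frac{|a||b|+\chi(t)\chi(a)\chi(b)}{|T|}.
\end{equation}
\end{lemma}
\begin{proof}
If $t_1t_2=t_1't_2'$ are two such expressions, then $w=t_1/t_1'=t_2'/t_2$ is not 1. So both $A$ and $B$ have a difference conjugate to ${\rm diag}(w,w^{-1})$, against Lemma \ref{lem_del}(i).

For $\psi\neq1,\chi$, one of $M_\psi(A)$ and $M_\psi(B)$ is zero, and so $\psi(a)\psi(b)=0$. Fourier inversion gives (\ref{eq_conv}).
\end{proof}

The argument now depends on whether one of $M(A)$ and $M(B)$ vanishes.

\begin{proposition}\label{prop_I}
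Let $q\ne9$, and suppose that $M(A)=0$ or $M(B)=0$. Then every profile of $A$ takes only the values $0$ and $1$, and its support tiles $T$ together with the support of any profile of $B$. Moreover, $M(A)=0$.
\end{proposition}
\begin{proof}
For all profiles $a$ of $A$ and $b$ of $B$, the function (\ref{eq_conv}) is a positive constant. By Lemma \ref{lem_conv}, $\supp a$ and $\supp b$ tile $T$, and $a,b$ are constant on their supports. Hence $\alpha=|\supp a|$ and $\beta=|\supp b|$ do not depend on the choice of $a$ and $b$, and $\alpha\beta=(q-1)/2$.

The non-zero value of $a$ is $k=\lambda/\alpha$, and (\ref{eq_size}) gives $|B|=q\beta/k$. On the other hand $|B|=\sum_y|B_{yx}|$ is a multiple of $\beta$. So $k$ divides $q$.

Suppose that $k>1$, so that $k\ge3$. By (\ref{eq_us}), $A$ has a unipotent difference. If $B$ had one too, then by Lemma \ref{lem_del}(i) the unipotent differences of each set would lie in a single class. Lemma \ref{lem_trace} would then give $\<M(X),CM(X)\>\neq0$ both for $X=A$ and for $X=B$, contrary to the hypothesis. Therefore $B$ has no unipotent difference, and its profiles take only the values 0 and 1. By (\ref{eq_us}), each $h\in B$ has $s(h)=(q+1)(\beta-1)/2$, whence
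\begin{equation}\label{eq_nu}
\nu(h)=|B|-1-s(h)=\frac{q-1}2-\beta\left(\frac{q+1}2-\frac qk\right)<\frac{q-1}2.
\end{equation}
If $\rho$ is cuspidal, Theorem \ref{th_char} yields
\[
|\tr(\rho(h)^{-1}\rho(B))|\ge q-1-2\nu(h)>0.
\]
So $\rho(B)\neq0$, and hence $\rho(A)=0$.

Let $z$ be a non-split element, with conjugacy class $z^G$. By the orthogonality relations, the number of pairs $(g,g')\in A\times A$ with $g^{-1}g'\in z^G$ is
\[
\frac{|z^G|}{|G|}\sum_\rho\overline{\tr\,\rho(z)}\ \tr\big(\rho(A)^*\rho(A)\big),
\]
where $\rho$ runs over the irreducible representations. We have $\rho(A)=0$ when $\rho$ is cuspidal or $\rho=\St$, and the other non-trivial characters vanish at $z$. So only the trivial representation contributes, and the number is positive.

By Lemma \ref{lem_del}(i), $B$ has no non-split difference. Thus $\nu(h)=0$, and (\ref{eq_nu}) becomes
\[
\beta\,(q+1-2q/k)=q-1.
\]
Since $k\ge3$, we get $\beta\le2$. If $\beta=1$, then $k=q$ and $|B|=1$. If $\beta=2$, then $q+3=4q/k$, which forces $k=3$ and $q=9$. Both cases are excluded, so $k=1$.

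It remains to prove that $M(A)=0$. Otherwise $M(B)=0$, and so $\chi(\supp b)=0$. Let $2^v$ be the largest power of 2 dividing $\alpha$. By Lemma \ref{lem_tile}, the matrix $H=2^{-v}M(A)$ has odd integer entries, and it commutes with $C$. As $k=1$, the set $A$ has no unipotent difference, so $\<H,CH\>=0$ by Lemma \ref{lem_trace}. This contradicts Proposition \ref{prop_8}.
\end{proof}

\begin{proposition}\label{prop_II}
Let $q=9^n$ with $n\ge2$. Then $M(A)=0$ or $M(B)=0$.
\end{proposition}
\begin{proof}
Suppose not, and put $r=\sqrt q=3^n\ge9$. By Lemma \ref{lem_del}(ii), one of $\omega_+,\omega_-$ vanishes on $A$ and the other on $B$. So, for some sign $\sigma$,
\[
CM(A)=\sigma rM(A),\qquad CM(B)=-\sigma rM(B).
\]
In particular $\<M(A),CM(A)\>$ has sign $\sigma$ and $\<M(B),CM(B)\>$ has sign $-\sigma$. By Lemma \ref{lem_trace}, $A$ has a difference with $\varepsilon=\sigma$ and $B$ has one with $\varepsilon=-\sigma$. By Lemma \ref{lem_del}(i), neither set has a difference in the other unipotent class. Hence Lemma \ref{lem_trace} and (\ref{eq_inner}) give
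\begin{equation}\label{eq_ru}
\sum_x\chi(t_x)\chi(f_x)=r\,u(g)\qquad\mbox{for }g\in X,\ X\in\{A,B\}.
\end{equation}

The {\em parts} of a profile are its non-zero restrictions to the two cosets of $T^2$. A profile is {\em pure} if it has one part, and {\em mixed} if it has two. Let $a$ and $b$ be profiles of $A$ and $B$, and let $N_+$ and $N_-$ be the values of $a*b$ on $T^2$ and on $T\setminus T^2$. We make two observations.

(a) {\em If $a$ or $b$ is pure, then any part $a'$ of $a$ and any part $b'$ of $b$ are constant on their supports, and $|\supp a'||\supp b'|=(q-1)/4$.}

Indeed, $a'*b'$ is the restriction of $a*b$ to a coset of $T^2$. So it is a positive constant on that coset, and Lemma \ref{lem_conv} applies.

(b) {\em If $a$ and $b$ are mixed, then they are constant on their supports, and $\chi(a)\chi(b)=0$.}

Indeed, take $t_1^\pm\in\supp a$ and $t_2^\pm\in\supp b$ with $\chi(t_i^\pm)=\pm1$. By Lemma \ref{lem_conv}, the product $a(t_1^+)a(t_1^-)b(t_2^+)b(t_2^-)$ equals both $N_+^2$ and $N_-^2$. So $N_+=N_-$, and (b) follows from Lemma \ref{lem_conv}.

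We claim that {\em all the profiles of $A$ are pure, or all the profiles of $B$ are pure}. Suppose that $A$ has a mixed profile $a_0$ and $B$ has a mixed profile $b_0$. Choose profiles $a_1$ of $A$ and $b_1$ of $B$ with $\chi(a_1)\chi(b_1)\ne0$. By (b), one of them is pure. As (a) and (b) are symmetric in $A$ and $B$, we may suppose that it is $b_1$. By (a), the parts of all the profiles of $A$ have supports of the same size $\alpha$. If $a_1$ were mixed, then (b), applied to $a_1$ and $b_0$, would make $a_1$ constant on its support, whence $\chi(a_1)=0$. So $a_1$ is pure, and by (a) both parts of $b_0$ have supports of size $(q-1)/(4\alpha)$. Then $|\supp a_0||\supp b_0|=q-1>|T|$, against Lemma \ref{lem_conv}. The claim is proved.

By the claim and (a), there are integers $\alpha,\beta$ with
\[
\alpha\beta=(q-1)/4
\]
such that each part of a profile of $A$ is constant on a support of size $\alpha$, and each part of a profile of $B$ is constant on a support of size $\beta$. Note that $\alpha$ and $\beta$ are prime to 3. Thus $\lambda=\alpha\kappa$ for an integer $\kappa$, and $|B|=2q\beta/\kappa$. As $\beta$ divides $|B|$, we see that $\kappa$ divides $2q$.

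For $h\in B$, (\ref{eq_us}) gives $(q+1)(\beta-1)\le 2s(h)<2|B|$. Therefore
\begin{equation}\label{eq_kappa}
\kappa(\beta-1)<4\beta.
\end{equation}
Choose $g\in A$ with $u(g)>0$. For this element, $f_x(t_x)\le\kappa$ and $\chi(t_x)\chi(f_x)=\alpha(2f_x(t_x)-\kappa)$. So (\ref{eq_us}) and (\ref{eq_ru}) give
\begin{equation}\label{eq_A}
(2\alpha-r)\,u(g)=\alpha(\kappa-2)(q+1),\qquad 0<u(g)\le(\kappa-1)(q+1).
\end{equation}

Assume first that all the profiles of $A$ are pure. Then $u(g)=(\kappa-1)(q+1)$, and (\ref{eq_A}) reduces to $\kappa(r-\alpha)=r$. Since $r-\alpha$ is prime to 3, we obtain $\alpha=r-1$, $\kappa=r$ and $4\beta=r+1$. Now (\ref{eq_kappa}) gives $\beta\le2$, that is $r\le7$, a contradiction.

Assume now that all the profiles of $B$ are pure. For $h\in B$ we have $\chi(t_x)\chi(f_x)=\beta f_x(t_x)$, so (\ref{eq_us}) and (\ref{eq_ru}) give
\[
(r-\beta)\,u(h)=\beta(q+1).
\]
Hence $e=r-\beta$ is positive. Being prime to $\beta$, it divides $q+1=r^2+1$, and so it divides $\beta^2+1$. As $r\ge9$, this rules out $\beta=1$ and $\beta=2$. Thus $\beta\ge4$, and $\kappa\le5$ by (\ref{eq_kappa}). By (\ref{eq_A}) we have $\kappa\ne1$, and also $\kappa\neq2$ because $2\alpha-r$ is odd. Since $\kappa$ divides $2q$, we conclude that $\kappa=3$.

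Put $d=2\alpha-r$, which is prime to $2\alpha$. By (\ref{eq_A}), $d$ is a positive divisor of $q+1$ and $\alpha\le2d$. This inequality means that $r\le3d$. From $4\alpha\beta=q-1$ we get
\begin{equation}\label{eq_last}
4\alpha e=2rd+q+1,
\end{equation}
so $d$ divides $e$. As $e<r\le3d$, either $e=d$ or $e=2d$. We substitute $4\alpha=2d+2r$ in (\ref{eq_last}). If $e=d$, then $q+1=2d^2$, which is impossible modulo 3. If $e=2d$, then
\[
q+1=4d^2+2rd\ge\frac{4q}9+\frac{2q}3=\frac{10q}9,
\]
so $q\le9$. This last contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $q=9^n$ with $n\ge2$, and suppose that $(A,B)$ is a witness, with $\St(A)=0$. By Proposition \ref{prop_II}, the hypothesis of Proposition \ref{prop_I} holds. So $M(A)=0$, and $\lambda$ is the size of a tile of $T$. In particular $\lambda$ divides $(q-1)/2$, and $|A|=\lambda(q+1)$ is prime to 3. This contradicts Proposition \ref{prop_3}. Hence there is no witness, and the diagonal action is separating.
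\end{proof}

\begin{remark}\label{rem_9}
The value $q=9$ is a true exception; see also \cite{bglr}. Identify $\PSL(2,9)$ with the alternating group of degree 6, and put $c=(1\,2\,3)(4\,5\,6)$ and $w=(1\,4)(2\,5\,3\,6)$. Let $A$ be the stabilizer of a point and let $B=\<c\>\cup\<c\>w$. Then $B$, and hence each $\gamma B\delta$, is sharply transitive on the six points. So $(A,B)$ is a witness.
\end{remark}

We close with the reduction announced in the Introduction. A set of $2\times2$ matrices which is sharply transitive on the non-zero vectors of $\Fq^2$ is the set of non-zero elements of a spread set, and so defines a spread of $\PG(3,q)$.

\begin{corollary}\label{cor_spread}
Let $q\equiv1\pmod4$ be a non-square. The diagonal action of $G\times G$ is not separating if and only if there are subsets $A$ of $G$ and $S$ of $T$ such that the $2|A||S|$ matrices $\pm s\tilde g$, with $s\in S$ and $g\in A$, are distinct and form a sharply transitive set on the non-zero vectors of $\Fq^2$.
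\end{corollary}
\begin{proof}
The condition on $A$ and $S$ says that, for all $x$ and $y$, the convolution of $A_{yx}$ with the characteristic function of $S$ is identically 1.

Let $(A,B)$ be a witness with $\St(A)=0$. For $X=A$ or $X=B$ we have $\omega_-(X)=0$, that is $CM(X)=\sqrt q\,M(X)$. As $C$ and $M(X)$ are integer matrices and $\sqrt q$ is irrational, $M(X)=0$. By Proposition \ref{prop_I}, we may take for $S$ the support of a profile of $B$.

Conversely, let $A$ and $S$ be given. Fix a point $x_0$, and let $B$ consist of the elements $h$ fixing $x_0$ with $\mu(h,x_0)\in S^{-1}$. Then $|B|=q|S|$ and $|A||S|=(q+1)|T|$, so $|A|,|B|>1$ and $|A||B|=|G|$. Each $\gamma B\delta$ has the form
\[
\{g\in G:\ gx=y,\ \mu(g,x)\in tS^{-1}\}
\]
for some points $x,y$ and some $t\in T$. It therefore contains exactly one element of $A$, and $(A,B)$ is a witness.
\end{proof}

\end{document}
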